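# Flat flag structures on closed 3-manifolds: existence, classification, and an absolute Chern–Simons invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Falbel and Veloso proved that a flag structure on a 3-manifold is flat exactly when it is locally induced by a totally real embedding in the flag manifold of $\mathbb C^3$. We prove global versions of this theorem. We determine which flag structures deform to flat ones, with which holonomies, and which deform to embedded ones. We extend their Chern–Simons invariant to all flag structures. The extension completes a classification of totally real immersions and computes the parity of their double points. For CR structures it equals the Biquard–Herzlich invariant, which determines the unknown constant relating that invariant to the Burns–Epstein invariant.

## 1. Introduction

Throughout, $M$ is a closed, connected, oriented 3-manifold and $T=TM\otimes\mathbb C$. We write $G=\mathrm{PGL}(3,\mathbb C)$, $B$ for its upper triangular subgroup, and $F=G/B$.

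A *flag structure* $\mathcal F$ is a pair of complex line subbundles $T^1,T^2\subset T$ whose direct sum is locally the kernel of a complex 1-form $\theta$ with $\theta\wedge d\theta\neq0$. Strictly pseudoconvex CR structures and path geometries are examples. Two flag structures are *homotopic* if a smooth path of flag structures joins them. An immersion $f:M\to F$ is *totally real* if the complexified differential $df:T\to f^*TF$ is an isomorphism. It then induces a flag structure.

### Previous results

Falbel and Veloso [FV] attach to $\mathcal F$ a principal $B$-bundle $Y$ with an $\mathfrak{sl}_3$-valued connection $A$. Their main theorem says that $A$ is flat if and only if $\mathcal F$ is *locally* induced by a totally real embedding in $F$.

When $Y$ is *trivial*, they define an invariant using a section of $Y$. We take the opposite sign, to agree with Burns and Epstein [BE] on CR structures:
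$$\mu=-\frac1{24\pi^2}\int_M\operatorname{tr}A^3 .$$
They show that $\mu$ is constant along homotopies of totally real immersions, and leave its set of values undetermined. The triviality hypothesis remains in the later treatments [FV2, ČFM].

Totally real immersions and embeddings obey Gromov's h-principle [Gr]. For the target $\mathbb C^n$ they were studied in [Fo, Au, Bo]. In particular, as noted in [FV], $M$ carries at least one flat flag structure.

For CR structures, Cheng and Lee [CL] defined a relative version of $\mu$, and Matsumoto [Ma] defined $\mathbb R/\mathbb Z$-valued versions in the pseudo-Einstein case. Biquard and Herzlich [BH] defined an invariant $\nu_{BH}$ of every closed strictly pseudoconvex CR 3-manifold by renormalizing eta invariants. They proved that $\nu_{BH}-3\mu$ depends only on the contact structure. They left this constant undetermined, except when there is a Kähler–Einstein filling.

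### New results

Put $c(\mathcal F)=c_1(T^1)$ and $N=T/(T^1\oplus T^2)$. The form $d\theta$ gives an isomorphism $T^1\otimes T^2\cong N$, and hence $N^2\cong\Lambda^3T$. The elements of $N$ whose square is real and nonnegative form a real line bundle $\ell$. Put $\varepsilon(\mathcal F)=w_1(\ell)$.

For $\rho:\pi_1M\to G$, let $o(\rho)\in H^2(M;\mathbb Z/3)$ be the obstruction to lifting $\rho$ to $\mathrm{SL}(3,\mathbb C)$. The same class is defined for any $G$-bundle, and we fix its sign by $o(\mathbb P(E))=c_1(E)\bmod 3$.

**Theorem A (existence).** *Let $\mathcal F$ be any flag structure on $M$.*

1. *$\mathcal F$ is homotopic to a flat structure with holonomy $\rho$ if and only if $o(\rho)=c(\mathcal F)\bmod3$. There are then infinitely many such structures, pairwise non-homotopic through flat structures. Every $\rho$ occurs for some $\mathcal F$.*
2. *$\mathcal F$ is homotopic to a flat structure if and only if $\langle c(\mathcal F),S\rangle\equiv0\pmod3$ for every embedded 2-sphere $S\subset M$.*
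3. *$\mathcal F$ is homotopic to the structure induced by a totally real embedding $M\hookrightarrow F$ if and only if $c(\mathcal F)\in3H^2(M;\mathbb Z)$.*

Thus every flag structure on an irreducible $M$ deforms to a flat one, while this fails on $S^1\times S^2$. The flat structures obtained need not be CR structures or path geometries.

**Theorem B (the invariant).** *Every flag structure has an invariant $\nu(\mathcal F)\in\mathbb C$, defined by (6) below, with the following properties.*

1. *The critical points of $\nu$ are exactly the flat structures.*
2. *If $Y$ is trivial, then $3\mu-\nu$ depends only on the homotopy class of $\mathcal F$.*
3. *For a strictly pseudoconvex CR structure, oriented by its contact structure $\xi$, we have $\nu=\nu_{BH}$. If $\xi$ is trivial as a bundle, then*
$$\nu_{BH}=3\mu-\Theta(\xi).$$

Here $\Theta(\xi)=c_1(X)^2-2\chi(X)-3\sigma(X)$ is Gompf's invariant [Go]. It is computed on any compact almost complex 4-manifold $X$ with boundary $M$ and complex tangencies $\xi$.

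Let $P_\rho$ be the flat $G$-bundle of $\rho$, let $F_\rho=P_\rho/B$, and let $V$ be the vertical tangent bundle of $F_\rho$. Sections of $F_\rho$ are $\rho$-equivariant maps $\widetilde M\to F$, so we may speak of totally real sections. For trivial $\rho$ these are the totally real immersions $M\to F$.

**Theorem C (classification).** *Two totally real sections of $F_\rho$ are homotopic through totally real sections if and only if*

- *(i) they are homotopic as sections,*
- *(ii) their flag structures are homotopic, and*
- *(iii) they have the same $\nu$.*

*If $b_1(M)=0$, condition (ii) can be omitted. The homotopy class of a section $s$ contains totally real sections if and only if $c_1(s^*V)=0$. Their values of $\nu$ then form a full coset of $\mathbb Z$.*

**Theorem D (double points).** *Let $f:M\to F$ be a totally real immersion. Then $\nu(f)\in\mathbb Z$, and the number $I(f)$ of double points of a generic perturbation satisfies*
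$$I(f)\equiv\nu(f)+1+b_1(M)+\langle\varepsilon^3,[M]\rangle\pmod2 .$$
*This number is even if and only if $f$ is homotopic, through totally real immersions, to an embedding.*

**Corollary E.** *For every $M$, the set of values of $\mu$ on totally real immersions with trivial $Y$ is exactly $\mathbb Z$, and every value is attained by an embedding. For $M=S^3$, the pair $(\mu,\nu)$ is a bijection from totally real homotopy classes onto $\mathbb Z^2$. Such a class contains an embedding if and only if $\nu$ is odd.*

### Quoted results

Besides standard Chern–Weil theory and differential topology, we use the following.

**(Q1)** [Gr, §2.4], [EM, §18.4]. For an open ample first-order differential relation, the inclusion of solutions into formal solutions is a weak homotopy equivalence.

A *principal subspace* consists of the 1-jets at a point with given value and given derivative along a hyperplane. Our relations are defined by the nonvanishing of a function that is complex affine on each principal subspace. They are ample, because the complement of a complex hyperplane is connected and has full convex hull.

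**(Q2)** [Gr, §2.4.5], [EM, §19.4]. Let $f:M\to F$ be an embedding. Suppose $df$ is homotopic, through injective real bundle maps over $f$, to a totally real bundle map $\Phi$. Then $(f,\Phi)$ is homotopic, through formal totally real immersions, to a totally real embedding.

**(Q3)** Daemi, Iida and Scaduto [DIS, Theorem 1.3]. If $\omega\in H^2(M;\mathbb Z/3)$ vanishes on every embedded 2-sphere, then $\omega=o(\rho)$ for some $\rho:\pi_1M\to\mathrm{PU}(3)$. This is used only in Theorem A(2).

**(Q4)** Biquard, Herzlich and Rumin [BHR, Theorem 1.1]. Let $\theta$ be a contact form with positive Levi form on a CR 3-manifold, and let $R$ be its Tanaka–Webster curvature. The eta invariant of $g_t=t^2\theta\otimes\theta+d\theta(\cdot,J\cdot)$ is a Laurent polynomial in $t$. If $\eta_0$ is its constant term, then
$$\nu_{BH}=-3\eta_0+\frac1{16\pi^2}\int_MR^2\,\theta\wedge d\theta .$$

## 2. The normal connection

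We rederive the connection of [FV] in the form we need. Wedge signs are often omitted.

Consider a triple $(P,A,s)$ consisting of a principal $G$-bundle, a connection, and a section $s$ of $P/B$. The section determines a $B$-reduction $Y\subset P$. In a local section of $Y$, the connection is a trace-free matrix $(A_{ij})$ with curvature $K=dA+A\wedge A$. The covariant derivative
$$\nabla^As:T\longrightarrow s^*V=Y\times_B\mathfrak g/\mathfrak b$$
has components $A_{21},A_{32},A_{31}$.

Call the triple *normal* if $\nabla^As$ is an isomorphism, $K$ is strictly upper triangular, and $A_{31}\wedge K=0$. The equation $K_{31}=0$ reads
$$dA_{31}=A_{21}A_{32}+A_{31}(A_{33}-A_{11}).\tag{1}$$
So a normal triple induces the flag structure
$$T^1=\ker A_{31}\cap\ker A_{32},\qquad T^2=\ker A_{31}\cap\ker A_{21}.$$

For strictly upper triangular $K$, the Bianchi identity $dK+AK-KA=0$ gives
$$A_{31}K_{12}=A_{31}K_{23}=0,\qquad A_{21}K_{12}=A_{32}K_{23}=-A_{31}K_{13}.\tag{2}$$
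The last normality condition therefore reduces to $A_{31}K_{13}=0$.

A local coframe $(\theta,\theta^1,\theta^2)$ is *adapted* to $\mathcal F$ if $\ker\theta=T^1\oplus T^2$, $\theta^1(T^2)=\theta^2(T^1)=0$, and $d\theta=\theta^1\theta^2$. Such coframes exist: take $\theta^1,\theta^2$ vanishing on $\ker d\theta$, and rescale. Since $d(\theta^1\theta^2)=0$, there are a unique 1-form $\alpha$ and unique functions $a,b,S$ with
$$d\theta^1=\theta^1\alpha+a\,\theta\theta^2,\qquad d\theta^2=-\theta^2\alpha+b\,\theta\theta^1,\qquad d\alpha\equiv S\,\theta^1\theta^2\pmod\theta .$$

**Lemma 1.** *Every flag structure is induced by a normal triple, unique up to unique isomorphism. An adapted coframe determines a unique local section of $Y$ in which*
$$A=\begin{pmatrix}\zeta&p&\psi\\ \theta^1&-2\zeta&q\\ \theta&\theta^2&\zeta\end{pmatrix}.\tag{3}$$
*With $k=S/4$, we have*
$$3\zeta=-\alpha+k\theta,\qquad p\equiv-b\theta^1-k\theta^2\pmod\theta,\qquad q\equiv a\theta^2-k\theta^1\pmod\theta .\tag{4}$$

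*Proof.* Start with a normal triple inducing $\mathcal F$. A unique diagonal gauge change gives $A_{21}\equiv\theta^1$ and $A_{32}\equiv\theta^2$ modulo $\theta$. Then (1) gives $A_{31}=\theta$. The $(2,3)$ and $(1,2)$ entries of a unipotent gauge change uniquely arrange $A_{21}=\theta^1$ and $A_{32}=\theta^2$. By (1), $A_{33}-A_{11}$ is now a multiple of $\theta$, and the $(1,3)$ entry uniquely removes it. This gives (3).

For any matrix (3), we have $K_{31}=0$ and
$$\begin{aligned}
K_{21}&=\theta^1(\alpha+3\zeta)+\theta(a\theta^2-q),&K_{11}&=d\zeta+p\theta^1+\psi\theta,\\
K_{32}&=-\theta^2(\alpha+3\zeta)+\theta(b\theta^1+p),&K_{33}&=d\zeta+\theta\psi+\theta^2q,\\
K_{13}&=d\psi+pq .
\end{aligned}$$
The equations $K_{21}=K_{32}=0$ are equivalent to (4) for some function $k$. Modulo $\theta$, both $K_{11}$ and $K_{33}$ then equal $\frac13(4k-S)\theta^1\theta^2$. This forces $k=S/4$.

Use subscripts $0,1,2$ for the coefficients of $\theta,\theta^1,\theta^2$. Let $z_j$ be the coefficient of $\theta\theta^j$ in $d\zeta$. The remaining parts of $K_{11}=K_{33}=0$ say
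$$\psi_1=-z_1,\qquad\psi_2=z_2,\qquad p_0=-2z_1,\qquad q_0=2z_2 .$$
Finally, $\theta K_{13}=0$ determines $\psi_0$, which enters only through $\psi_0\,\theta\,d\theta$.

So exactly one matrix (3) is normal. By uniqueness, the local solutions glue. ∎

The connection of [FV] is normal, so it is this one. A flat triple for which $\nabla^As$ is invertible is also normal. Hence *the flat flag structures with holonomy $\rho$ are exactly those induced by totally real sections of $F_\rho$*.

The bundle $Y$ reduces to the diagonal torus, since $B$ retracts onto it. This identifies $T$ with $T^1\oplus T^2\oplus N$, and $P$ with the projective frame bundle of
$$E=(T^1)^*\oplus\mathbb C\oplus T^2 .$$
Since $T$ is trivial, $2c_1(N)=0$, so $c_1(N)=3c_1(N)$. As $c_1(E)=c_1(N)-2c(\mathcal F)$, we get
$$o(P)=c(\mathcal F)\bmod3.\tag{5}$$

## 3. The invariant

### 3.1 Transgression

For connections $\nabla_1=\nabla_0+D$ on a complex vector bundle over $M$, with curvatures $K_1,K_0$, put
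$$\begin{aligned}\operatorname{cs}(\nabla_1,\nabla_0)&=\operatorname{tr}\big(2DK_0+D\,d_{\nabla_0}D+\tfrac23D^3\big)=\operatorname{tr}\big(D(K_1+K_0)-\tfrac13D^3\big),\\ \operatorname{CS}(\nabla_1,\nabla_0)&=\frac1{8\pi^2}\int_M\operatorname{cs}(\nabla_1,\nabla_0).\end{aligned}$$
We have $\operatorname{CS}(\nabla_2,\nabla_0)=\operatorname{CS}(\nabla_2,\nabla_1)+\operatorname{CS}(\nabla_1,\nabla_0)$. Also, $\operatorname{CS}$ is additive under direct sums and unchanged by dualizing.

Write $\operatorname{ch}_2=-\frac1{8\pi^2}\operatorname{tr}K^2$. If the bundle and connections extend over $X$ with $\partial X=M$, Stokes' theorem gives
$$\operatorname{CS}(\nabla_1,\nabla_0)=\int_X\big(\operatorname{ch}_2(\nabla_0)-\operatorname{ch}_2(\nabla_1)\big).$$
For $G$-connections we use the trace on $\mathfrak{sl}_3$, so that $\operatorname{CS}(\operatorname{ad}A,\operatorname{ad}A')=6\operatorname{CS}(A,A')$.

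For a bundle automorphism $\gamma$, put $\deg\gamma=\operatorname{CS}(\gamma^*\nabla,\nabla)$. This is independent of $\nabla$, invariant under homotopy, and additive under composition. We need three further facts.

- On a line bundle $L$, a function $u:M\to\mathbb C^*$ has degree $\langle[u]\smile c_1(L),[M]\rangle$, where $[u]=[du/2\pi iu]$. This is immediate from the formula for $\operatorname{cs}$.
- On a rank 3 bundle, $\deg$ identifies homotopy classes of determinant one automorphisms with $\mathbb Z$. Indeed, $\mathrm{SL}_3(\mathbb C)$ is 2-connected, so $\gamma$ deforms to the identity outside a ball. There $\deg\gamma=-\frac1{24\pi^2}\int\operatorname{tr}(\gamma^{-1}d\gamma)^3$ is the usual isomorphism $\pi_3(\mathrm{SL}_3(\mathbb C))\cong\mathbb Z$.
- Consequently $\deg(\operatorname{Aut}T)=\mathbb Z$, because in a trivialization of $T$ the automorphism $\operatorname{diag}(\det\gamma,1,1)$ has degree zero.

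Let $\nabla$ be a connection on $T$. Choose a compact oriented $X$ with $\partial X=M$, and a connection $\widetilde\nabla$ on $TX\otimes\mathbb C$ equal to $\nabla\oplus d$ on a collar. Put
$$h(\nabla)=\int_X\operatorname{ch}_2(\widetilde\nabla)-3\sigma(X).$$
The signature theorem and Novikov additivity show that this is independent of the choices. It satisfies
$$h(\nabla_1)-h(\nabla_0)=-\operatorname{CS}(\nabla_1,\nabla_0).$$
For a Levi-Civita connection, $h(\nabla^g)=3\eta(g)$ by [APS].

### 3.2 Definition of $\nu$

The idea is that $\operatorname{ad}P$ is stably two copies of $T$, whether or not $Y$ is trivial. This parallels Atiyah's canonical framing of $2TM$ [At].

Take any triple $(P,A,s)$ and any isomorphism $\Phi:T\to s^*V$. The filtration $\mathfrak g\supset\mathfrak b\supset\mathfrak n$, with $\mathfrak n$ strictly upper triangular, induces a filtration of $\operatorname{ad}P$. Its graded pieces are:

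- $s^*V$, identified with $T$ by $\Phi$;
- the trivial bundle $\mathbb C^2$, since $B$ acts trivially on $\mathfrak b/\mathfrak n$;
- $T^*$, since the trace form identifies $\mathfrak n$ with $(\mathfrak g/\mathfrak b)^*$.

Splitting the filtration gives an isomorphism $\iota:T\oplus\mathbb C^2\oplus T^*\to\operatorname{ad}P$, unique up to homotopy. For any connection $\nabla$ on $T$, define
$$\nu(A,s,\Phi)=\tfrac12\operatorname{CS}\big(\iota^*\operatorname{ad}A,\ \nabla\oplus d\oplus\nabla^*\big)-h(\nabla).\tag{6}$$

Replacing $\nabla_0$ by $\nabla_1$ changes the first term by $\operatorname{CS}(\nabla_0,\nabla_1)$ and the second by the opposite amount. A homotopy of $\iota$ changes nothing, because null-homotopic automorphisms have degree zero. So (6) is well defined, and for fixed $A$ it depends only on the homotopy class of $(s,\Phi)$.

For a flag structure we set $\nu(\mathcal F)=\nu(A,s,\nabla^As)$, using its normal triple.

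Let $\gamma\in\operatorname{Aut}T$, and let $g$ be a determinant one automorphism of a vector bundle with projective frame bundle $P$. Replacing $\Phi$ by $\Phi\gamma$ replaces $\iota$ by $\iota\circ(\gamma\oplus1\oplus(\gamma^{-1})^*)$. Acting on $(s,\Phi)$ by $g$ replaces $\iota$ by $\operatorname{Ad}g\circ\iota$. Therefore
$$\nu(A,s,\Phi\gamma)=\nu(A,s,\Phi)+\deg\gamma,\qquad\nu(A,g\cdot(s,\Phi))=\nu(A,s,\Phi)+3\deg g.\tag{7}$$

Finally, let $A_0$ be a connection on a torus reduction of $Y$, and let $\nabla$ be the induced connection on $T$. The root space decomposition gives an $\iota$ with $\iota^*\operatorname{ad}A_0=\nabla\oplus d\oplus\nabla^*$. Thus
$$\nu=3\operatorname{CS}(A,A_0)-h(\nabla).\tag{8}$$

### 3.3 Proof of Theorem B(1) and B(2)

Along a path of flag structures, identify the bundles $Y_t$ smoothly. The variation of $\iota$ does not contribute to (6), so
$$\dot\nu=\frac3{4\pi^2}\int_M\operatorname{tr}(\dot A\wedge K).$$
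Hence flat structures are critical.

Conversely, suppose $\mathcal F$ is critical. Let $u$ be a function compactly supported in the domain of an adapted coframe. The coframes $(\theta,\theta^1+tu\theta^2,\theta^2)$ are adapted to a path of flag structures. In the gauge (3), $\operatorname{tr}(\dot AK)=u\,\theta^2K_{12}$. So $\theta^2K_{12}=0$, and (2) gives $K_{12}=0$. Varying $\theta^2$ in the same way gives $K_{23}=0$. The $(1,2)$ and $(2,3)$ entries of the Bianchi identity now give $\theta^2K_{13}=\theta^1K_{13}=0$. Since also $\theta K_{13}=0$, we get $K=0$. This proves (1).

Suppose $Y$ has a section. Let $\phi$ be the resulting frame of $T$, and let $\nabla^\phi$ be the connection making it parallel. By (2), $\operatorname{tr}(AK)=0$. Taking $A_0$ trivial in (8) therefore gives
$$\nu=3\mu-h(\nabla^\phi).\tag{9}$$
Along a homotopy of flag structures, $\phi$ can be chosen continuously, so $h(\nabla^\phi)$ is constant. This proves (2). ∎

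### 3.4 Proof of Theorem B(3)

Fix a real contact form $\theta$ with positive Levi form, and put $\Omega=\theta\,d\theta$. Locally,
$$d\theta=i\theta^1\bar\theta^1,\qquad d\theta^1=\theta^1\alpha+\tau\,\theta\bar\theta^1,\qquad d\alpha\equiv-iR\,d\theta\pmod\theta,$$
where $\alpha$ is the imaginary Tanaka–Webster connection form and $\tau$ is the torsion. With $\theta^2=i\bar\theta^1$, the coframe is adapted, $S=-iR$, and $ab=|\tau|^2$.

Replacing $\theta^1$ by $\lambda\theta^1$, with $|\lambda|=1$, changes the gauge (3) by $\operatorname{diag}(1,\lambda^{-1},1)$. These gauges therefore define a torus reduction of $Y$, and $\psi$ is a global form. The matrix $A_0=\frac\alpha3\operatorname{diag}(-1,2,-1)$ defines a connection on this reduction. It induces the Tanaka–Webster connection $\nabla=\operatorname{diag}(\alpha,-\alpha,0)$ on $T$. We compute both terms of (8).

**The first term.** Put $D=A-A_0$. By (2), $\operatorname{tr}(DK)=0$. By (4),
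$$\operatorname{tr}(DK_0)=-\tfrac23kS\,\Omega=-\tfrac16S^2\Omega,\qquad
\tfrac13\operatorname{tr}D^3=k\,\theta p\theta^1-k\,\theta q\theta^2+pq\theta-\psi\,d\theta .$$
In the last sum, the first two terms each equal $k^2\Omega$, and $pq\theta=-(ab+k^2)\Omega$. The equation $\theta K_{13}=0$ gives $-\psi\,d\theta=d(\psi\theta)+pq\theta$. Hence $\frac13\operatorname{tr}D^3=-2ab\,\Omega+d(\psi\theta)$, and
$$3\operatorname{CS}(A,A_0)=\frac1{8\pi^2}\int_M\big(\tfrac12R^2+6|\tau|^2\big)\Omega.\tag{10}$$

**The second term.** Define real forms by
$$e^0=t\theta,\qquad e^1+ie^2=\sqrt2\,\theta^1,\qquad\tau^1+i\tau^2=\tau(e^1-ie^2).$$
The coframe $(e^0,e^1,e^2)$ is orthonormal for $g_t$. We have $d\theta=e^1e^2$ and $d_\nabla e^j=\theta\tau^j$ for $j=1,2$. Moreover,
$$\tau^1e^1+\tau^2e^2=0,\qquad e^1\tau^2-e^2\tau^1=0,\qquad\theta\tau^1\tau^2=-|\tau|^2\Omega.\tag{11}$$
The Levi-Civita connection of $g_t$ is $\nabla+C$, where $C$ is skew with entries
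$$x=C_{10}=t^{-1}\tau^1-\tfrac t2e^2,\qquad y=C_{20}=t^{-1}\tau^2+\tfrac t2e^1,\qquad z=C_{12}=-\tfrac{t^2}2\theta .$$
Indeed, substitution gives $d_\nabla e^i+\sum_jC_{ij}e^j=0$. Consequently
$$\operatorname{cs}(\nabla^{g_t},\nabla)=2\operatorname{tr}(CK_\nabla)-2\big(x\,d_\nabla x+y\,d_\nabla y+z\,dz\big)+4zxy .$$

We extract the constant term in $t$. The forms $\operatorname{tr}(CK_\nabla)$ and $z\,dz$ are homogeneous of degrees 2 and 4, so they do not contribute. The constant term of $x\,d_\nabla x+y\,d_\nabla y$ is
$$\tfrac12(\tau^2d_\nabla e^1-\tau^1d_\nabla e^2)+\tfrac12(e^1d_\nabla\tau^2-e^2d_\nabla\tau^1).$$
Differentiating the middle identity of (11) shows that the two brackets are equal. So this term is $2\theta\tau^1\tau^2=-2|\tau|^2\Omega$. The constant term of $4zxy$ is $2|\tau|^2\Omega$. The total is $6|\tau|^2\Omega$.

Since $3\eta(g_t)=h(\nabla)-\operatorname{CS}(\nabla^{g_t},\nabla)$, we obtain
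$$3\eta_0=h(\nabla)-\frac6{8\pi^2}\int_M|\tau|^2\Omega.\tag{12}$$
When (10) and (12) are inserted in (8), the torsion terms cancel:
$$\nu=-3\eta_0+\frac1{16\pi^2}\int_MR^2\Omega .$$
By (Q4), $\nu=\nu_{BH}$.

If $\xi$ is trivial, choose $\theta^1$ globally. The frame $\phi$ in (9) then differs by a constant matrix from the real frame formed by the Reeb field, a section $e$ of $\xi$, and $Je$. Let $X$ be an almost complex filling. The outward normal and $e$ trivialize its complex tangent bundle along $M$. Relative to this trivialization, $p_1=c_1^2-2c_2$ and $c_2=\chi(X)$. Thus $h(\nabla^\phi)=\Theta(\xi)$, and (9) completes the proof. ∎

*Check of conventions.* The left-invariant CR structures on $S^3$ have $\int\Omega=16\pi^2$, $R=\frac12(\lambda+\lambda^{-1})$, $|\tau|^2=R^2-1$, $\alpha=-iR\theta$ and $\Theta=-2$. Then $h(\nabla)=4R^2-2$, and (12) gives $3\eta_0=6-2\lambda^2-2\lambda^{-2}$. This is the value found in [BHR].

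## 4. Existence of flat structures

A *formal flag structure* is a pair of independent line subbundles $T^1,T^2\subset T$ together with an isomorphism $\beta:T^1\otimes T^2\to N$. A flag structure determines one by $\theta(\beta(X_1,X_2))=d\theta(X_1,X_2)$. At each point $x$, the group $\mathrm{GL}(T_x)$ acts transitively on such data. The stabilizer consists of the maps that preserve $T^1,T^2$ and act on $T^1,T^2,N$ by scalars $u,v,uv$.

The next lemma uses the ampleness of the complex contact condition, which also underlies [Fo2].

**Lemma 2.** *Every formal flag structure is homotopic to a flag structure. Two flag structures that are formally homotopic are homotopic.*

*Proof.* Fix a complex line bundle $N$. For an $N$-valued 1-form $\theta$, the $N^2$-valued form $\theta\wedge d\theta$ is well defined. On a principal subspace, $\theta$ is fixed and $d\theta$ varies by $\lambda\wedge v$, where $\lambda$ is a fixed real covector and $v\in T_x^*\otimes N_x$. So $\theta\wedge d\theta$ is complex affine in $v$, and (Q1) applies to the relation $\theta\wedge d\theta\ne0$.

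A formal flag structure gives a formal solution. Take $\theta:T\to N$ to be the projection, and choose a 1-jet whose formal $d\theta$ restricts to $\beta$. The choices form a nonempty affine space at each point. By (Q1), this formal solution deforms to a solution. Carry the splitting of $\ker\theta$ along the deformation by parallel transport. This proves the first assertion.

For the second, identify the bundles $N_t$ along the formal homotopy. We get a path of formal solutions whose endpoints are solutions. By (Q1), it deforms to a path of solutions with the endpoints fixed. Transport the splittings as before, keeping them fixed at the endpoints. ∎

Let $\mathcal S_\rho$ be the space of pairs $(s,\Phi)$, where $s$ is a section of $F_\rho$ and $\Phi:T\to s^*V$ is an isomorphism. These are the formal totally real sections. A determinant is complex affine in each column, so (Q1) gives
$$\pi_0\{\text{totally real sections of }F_\rho\}=\pi_0\,\mathcal S_\rho.\tag{13}$$

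The space $\mathfrak g/\mathfrak b$ has a $B$-invariant formal flag structure. Its lines are spanned by the matrix units $E_{21}$ and $E_{32}$, and $\beta(E_{21},E_{32})=E_{31}$. Pulling it back by $\Phi$ gives a formal flag structure $\mathcal F(s,\Phi)$.

This structure is unchanged when a gauge transformation of $P_\rho$ acts on $(s,\Phi)$. By (1), $\mathcal F(s,\nabla^As)$ is the induced flag structure whenever $A$ is normal. Using the flat connection in (6), we also regard $\nu$ as a function on $\pi_0\mathcal S_\rho$.

**Proof of Theorem A(1).** Necessity follows from (5) and the homotopy invariance of $c$.

Conversely, suppose $o(\rho)=c(\mathcal F)\bmod3$. Let $(P,A,s)$ be the normal triple of $\mathcal F$. Since $\pi_1G=\mathbb Z/3$ and $\pi_2G=0$, the class $o$ classifies $G$-bundles over $M$. So we may identify $P$ with $P_\rho$.

Now $(s,\nabla^As)$ is an element of $\mathcal S_\rho$ with formal flag structure $\mathcal F$. By (13), it is homotopic to a totally real section. That section induces a flat structure with holonomy $\rho$, and this structure is homotopic to $\mathcal F$ by Lemma 2.

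We may first act on $(s,\nabla^As)$ by a determinant one gauge transformation of degree $n$. This preserves its formal flag structure and, by (7), adds $3n$ to $\nu$. By Theorem B(1), $\nu$ is constant along paths of flat structures. So we obtain infinitely many classes.

Finally, fix $\rho$. Since $H^3(M;\mathbb Z)$ is torsion-free, $o(\rho)=c_1(L)\bmod3$ for some line bundle $L$. Complex vector bundles over $M$ are classified by rank and $c_1$, so $T\cong L\oplus L^{-1}\oplus\mathbb C$ for any $L$. This is a formal flag structure with $c=c_1(L)$, and Lemma 2 deforms it to a flag structure. ∎

**Proof of Theorem A(2).** A flat bundle is trivial over every 2-sphere, so (5) gives necessity. For sufficiency, apply (Q3) to $c(\mathcal F)\bmod3$ and then use part (1). ∎

## 5. Proof of Theorem C

An isomorphism $\Phi:T\to s^*V$ exists exactly when $c_1(s^*V)=0$. Every element of $\mathcal S_\rho$ whose section is homotopic to $s$ is homotopic to some $(s,\Phi\gamma)$, with $\gamma\in\operatorname{Aut}T$. So (7) and (13) give the last two assertions of the theorem.

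Conditions (i)–(iii) are clearly necessary. Suppose they hold for $s_0$ and $s_1$, with derivatives $\Phi_0$ and $\Phi_1$. By (i), $(s_1,\Phi_1)$ is homotopic to some $(s_0,\Phi_0\gamma)$. By (iii) and (7), $\deg\gamma=0$.

If $b_1(M)=0$, then $\det\gamma$ has a logarithm. So $\gamma$ deforms to an automorphism of determinant one and degree zero, and hence to the identity. In this case (13) finishes the proof without (ii).

In general, let $\mathcal F_0$ be the flag structure of $s_0$, and use the splittings of $T$ and $E$ from the end of §2. By (ii), the formal structure $\gamma^*\mathcal F_0$ is homotopic to $\mathcal F_0$. The orbit map of $\mathrm{GL}(T_x)$ is a fibre bundle, so this homotopy lifts. It deforms $\gamma$ to an automorphism preserving $\mathcal F_0$. Scaling its off-diagonal entries to zero, we may assume
$$\gamma=\operatorname{diag}(u,v,uv)\quad\text{on }T^1\oplus T^2\oplus N,\qquad u,v:M\to\mathbb C^* .$$
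Over $\mathbb R$, the three summands have Chern classes $c,-c,0$. Hence
$$n:=\langle([u]-[v])\smile c,[M]\rangle=\deg\gamma=0 .$$

Consider the automorphism
$$g=\operatorname{diag}(u^{-1},uv^{-1},v)\quad\text{of }E=(T^1)^*\oplus\mathbb C\oplus T^2 .$$
It has determinant one and degree $n=0$, so it is homotopic to the identity. It fixes $s_0$ and acts on $s_0^*V\cong T$ by
$$\gamma'=\operatorname{diag}(u^2v^{-1},\,v^2u^{-1},\,uv).$$
We have $\det\gamma'=\det\gamma$ and $\deg\gamma'=3n=0$. So $\gamma'\gamma^{-1}$ is also homotopic to the identity. Therefore, in $\mathcal S_\rho$,
$$(s_0,\Phi_0)\simeq g\cdot(s_0,\Phi_0)=(s_0,\Phi_0\gamma')\simeq(s_0,\Phi_0\gamma)\simeq(s_1,\Phi_1).$$
Now apply (13). ∎

## 6. Double points and embeddings

### Proof of Theorem D

We count double points by Whitney's method of cross-caps [Wh]. For related parity formulas in $\mathbb C^n$, see [Au]. After a small perturbation, $f$ is self-transverse.

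**Step 1: a filling.** Since $\Omega_3^{SO}(F)=H_3(F;\mathbb Z)=0$, the map $f$ extends over a compact oriented 4-manifold $X$. Choose a generic map
$$\varphi=(\hat f,r):X\to F\times[0,\infty),$$
equal to $f\times\mathrm{id}$ on a collar and with $r>0$ in the interior. By [Wh], $\varphi$ is an immersion except at finitely many cross-caps. These have the local form
$$(x_1,x_2,x_3,x_4)\mapsto(x_1^2,x_2,x_3,x_4,x_1x_2,x_1x_3,x_1x_4).$$
The closure of the double locus is a compact 1-manifold. Its endpoints are the cross-caps and the double points of $f$. So $I(f)$ is congruent modulo 2 to the number of cross-caps.

Let $Z=X\cup_M(-X)$. Define a complex rank 4 bundle $W$ on $Z$ as $\hat f^*TF\oplus\mathbb C$ on the first half and $TX\otimes\mathbb C$ on the second. Glue the halves by the complexification of $d\varphi$, which is an isomorphism along $M$ because $f$ is totally real.

**Step 2: $\nu$ as a characteristic number.** Choose a connection on $TF$ and a splitting $F\times\mathfrak g\cong TF\oplus\mathbb C^2\oplus T^*F$. Pull both back by $\hat f$ and use them in (6). The connection $A$ is trivial, so by Stokes' theorem the first term of (6) is $\int_X\operatorname{ch}_2(\hat f^*TF)$. Hence
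$$\nu(f)=\tfrac12c_1(W)^2-c_2(W)+3\sigma(X),\tag{14}$$
with the classes evaluated on $[Z]$.

We have $\det\hat f^*TF=\hat N^2$, where $\hat N$ is the pulled-back contact line bundle of $F$. The determinant of $TX\otimes\mathbb C$ is trivialized by the orientation. So $c_1(W)$ is the image of the relative Chern class $\kappa\in H^2(X,M;\mathbb Z)$ of $\hat N^2$, taken with respect to $N^2\cong\Lambda^3T$. It follows that
$$c_1(W)^2=\kappa^2=2\,\kappa\,c_1(\hat N).$$
This is even, so $\nu(f)\in\mathbb Z$.

The pair $(\hat N,\ell)$ is classified by a map $(X,M)\to(BU(1),BO(1))$. Here $BO(1)$ is the circle bundle of the square of the universal line bundle, and $\kappa$ is the pullback of the corresponding Thom class. Modulo 2, that class is the only nonzero element of $H^2(BU(1),BO(1);\mathbb Z/2)$. The coboundary of $w_1$ is nonzero, because $H^1(BU(1);\mathbb Z/2)=0$. Thus $\kappa\equiv\delta\varepsilon$ modulo 2.

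Also $c_1(N)\equiv w_2(\ell\oplus\ell)=\varepsilon^2$. Therefore
$$\tfrac12c_1(W)^2\equiv\langle\varepsilon^3,[M]\rangle\pmod2.\tag{15}$$

**Step 3: counting cross-caps.** Let $U$ be the pullback of $TX$ under the folding map $Z\to X$. Choose a real 1-form $\lambda$ on $X$, zero near $M$ and equal to $dx_1$ near each cross-cap. Embed $U$ in $W$ as a real subbundle, using $(d\hat f,\,dr+i\lambda)$ on the first half and the real inclusion on the second. Let $Q=W/U$, an oriented real bundle of rank 4.

On the first half, the section $(0,i)$ of $W$ gives a section of $Q$ that vanishes exactly at the cross-caps. In the local form above it is $-(2x_1,x_2,x_3,x_4)$, so its zeros are nondegenerate.

On the second half, $Q=iTX$, and along $M$ our section is $i\partial_r$. A generic extension has $\chi(X)$ zeros modulo 2, by the Poincaré–Hopf theorem. Hence
$$w_4(Q)\equiv I(f)+\chi(X).$$

The Whitney sum formula gives
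$$c_2(W)\equiv w_4(U)+w_2(U)\big(w_2(U)+c_1(W)\big)+w_4(Q).$$
The classes $w_4(U)$ and $w_2(U)^2$ vanish, since they are pulled back from $X$. The class $c_1(W)$ is supported on the first half, where $U=TZ$. So Wu's formula gives $w_2(U)c_1(W)\equiv c_1(W)^2\equiv0$. We conclude that
$$c_2(W)\equiv I(f)+\chi(X)\pmod2.\tag{16}$$

Combining (14), (15) and (16),
$$I(f)\equiv\nu(f)+\chi(X)+\sigma(X)+\langle\varepsilon^3,[M]\rangle\pmod2 .$$
Finally, $\chi(X)+\sigma(X)\equiv1+b_1(M)$. To see this, truncate the real cohomology sequence of $(X,M)$ at the image of $H^2(X,M)\to H^2(X)$, count dimensions, and use Lefschetz duality. This proves the formula.

**Step 4: removing double points.** The parity of $I$ is invariant under regular homotopy, so evenness is necessary.

Suppose $I(f)$ is even. Since $M$ is connected of odd dimension 3 and $F$ is simply connected of dimension 6, the Whitney trick gives a regular homotopy $f_t$ from $f$ to an embedding $f_1$.

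Transport the differentials $df_t$ to $f_1$ along the tracks of the homotopy, using a complex linear connection on $TF$. This gives a path of injective real bundle maps over $f_1$. It joins $df_1$ to a totally real $\Phi$, and $(f_1,\Phi)$ is homotopic to $(f,df)$ through formal totally real immersions. Now (Q2) and (13) finish the proof. ∎

### Proof of Theorem A(3)

The condition $c(\mathcal F)\in3H^2(M;\mathbb Z)$ says that $c(\mathcal F)\bmod3=0$. By part (1) with trivial $\rho$, it holds exactly when $\mathcal F$ is homotopic to the structure of a totally real immersion $f$. This proves necessity, and also sufficiency when $I(f)$ is even.

If $I(f)$ is odd, act on $(f,df)$ by a map $g:M\to\mathrm{SL}_3(\mathbb C)$ of degree one. By (13), the result is homotopic to a totally real immersion $f'$. By Lemma 2, its flag structure is still homotopic to $\mathcal F$, so $\varepsilon$ is unchanged. By (7), $\nu(f')=\nu(f)+3$. So $I(f')$ is even, and Theorem D deforms $f'$ to a totally real embedding. ∎

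### Proof of Corollary E

Let $f$ be a totally real immersion with $Y$ trivialized, and take $\hat f:X\to F$ as above. The bundles $T^1,T^2$ extend over $X$, with relative Chern classes $x,y\in H^2(X,M;\mathbb Z)$. Extend the trivial connection $A_0$ on $Y$ to a torus connection over $X$. Stokes' theorem gives
$$3\mu=\tfrac12\operatorname{CS}(\operatorname{ad}A,\operatorname{ad}A_0)=\tfrac12\big(x^2+y^2+(x+y)^2\big)=(x-y)^2+3xy .$$

Let $e_1,e_2,e_3\in H^2(X;\mathbb Z)$ be the Chern classes of the successive quotients of the tautological flag. Their sum is zero. The absolute images of $x$ and $y$ are $e_2-e_1$ and $e_3-e_2$, so the absolute image of $x-y$ is $3e_2$. Hence $(x-y)^2$ is divisible by 3, and $\mu\in\mathbb Z$.

Conversely, take $g:M\to\mathrm{SL}_3(\mathbb C)$ of degree $n$ and project it to a map $s:M\to F$. Then $s^*TF$ is trivial, so $s$ is homotopic to a totally real immersion. Every such immersion lifts to a map homotopic to $g$. It therefore has trivial $Y$ and $\mu=\deg g=n$.

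Compose its formal derivative with an automorphism of $T$ of determinant one and degree one. This preserves the homotopy class of the map and the class $\varepsilon$, and adds 1 to $\nu$. By (13) and Theorem D, one of these two totally real classes contains an embedding.

For $M=S^3$ we have $[S^3,F]=\pi_3(\mathrm{SL}_3(\mathbb C))=\mathbb Z$, and we have just seen that $\mu$ is this integer. Also $b_1=0$ and $\varepsilon=0$. The remaining assertions follow from Theorems C and D. ∎
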